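\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An exchange argument for the WODP]{An exchange argument for the weak
operator Daugavet property in tensor product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of A.~Rueda Zoca on the weak operator
Daugavet property (WODP) and the diametral diameter two property (DD2P):
\begin{itemize}
\item the WODP of $X^*$ yields the DD2P of $X\iten Y$, with no condition on $Y$;
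\item the WODP of both $X^*$ and $Y^*$ yields the Daugavet property of $X\iten Y$;
\item the WODP of $X$ yields the DD2P of $X\pten Y$, with no condition on $Y$.
\end{itemize}
The proofs start from the definitions and rely only on the theorems of
Hahn--Banach and Goldstine.
\end{abstract}

\maketitle

\section{Introduction}

The Daugavet property and the diameter two properties say, in different
senses, that slices and weakly open subsets of a unit ball are as large as
possible. Their behaviour under tensor products was the subject of questions
of Werner \cite[Section 6]{werner} and of Abrahamsen, Lima and Nygaard
\cite[Section 5]{aln}. According to a recent preprint of Hamad \cite{hamad2},
both the injective and the projective product of two spaces with the Daugavet
property may fail this property, so positive results need a stronger hypothesis.

One such hypothesis is the weak operator Daugavet property (WODP) of Mart\'in
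and Rueda Zoca \cite{mr}, which grew out of \cite{rtv}. The following was known
about it before \cite{rz}:
\begin{itemize}
\item it passes from $X$ and $Y$ to $X\pten Y$ \cite[Theorem 5.4]{mr};
\item if $X$ has it, then $X\pten Y$ satisfies the version of the DD2P in which
only slices are considered \cite[Proposition 5.2]{lp}.
\end{itemize}
Rueda Zoca then obtained the three results listed in the abstract
\cite[Theorems 3.2, 3.5 and 4.3]{rz}. His proofs, the only ones we know, go as
follows. For the injective product he passes to a finite-dimensional factor,
describes the dual as a projective product, and builds the required tensors
with the local reflexivity theorem of Oja and P\~oldvere
\cite[Theorem 2.5]{op}. For the Daugavet property this construction is carried
out twice. For the projective product he first upgrades the WODP so that one
operator handles several weakly open sets at once \cite[Lemma 2.2]{rz}, by an
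induction that rests on \cite[Lemmata 5.5 and 5.6]{mr}.

The purpose of this note is to prove the three results, in the same generality,
without these tools. The main observation is an exchange principle
(Lemma~\ref{lem:exchange}): in an inequality $\|A+e\otimes g\|>c$, the vector
$e$ can be replaced by a vector from any prescribed slice. The conclusion has
the same form as the hypothesis and the same constant $c$. Hence the principle
can be iterated with no operators to compose and no errors to add up.

In Section~\ref{sec:inj} we work in the dual of $X\iten Y$, where operators on
$X^*$ act directly. The DD2P then follows from Goldstine's theorem, and the
Daugavet equation from two exchanges. In Section~\ref{sec:proj} we exchange the
terms of an average of elementary tensors one by one, choosing each slice so
that the new term does not reinforce the error made so far. In this way the
WODP is only ever applied to a single slice. The origin of the ideas we borrow
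is recorded in the remarks.

\section{Notation and preliminary results}

As in \cite{rz}, Banach spaces are real and non-zero. The closed unit ball and
the unit sphere of $X$ are $B_X$ and $S_X$, and a \emph{contraction} is a linear
operator of norm at most one. A \emph{slice} of $B_X$ is a non-empty set of the
form $\{x\in B_X: f(x)>t\}$, with $f\in X^*$ and $t\in\mathbb R$.

\subsection{Tensor product spaces}

Our reference is \cite{ryan}. The unit ball of the projective product
$X\pten Y$ is the closed convex hull of $\{x\otimes y:x\in B_X,\ y\in B_Y\}$.
A contraction $T$ on $X$ therefore induces a contraction $T\otimes I$ on
$X\pten Y$. If contractions $T_s$ tend pointwise to the identity, then so do
the $T_s\otimes I$, by the density of $X\otimes Y$.

The norm of the injective product $X\iten Y$ is
\[
\|u\|=\sup\{(x^*\otimes y^*)(u): x^*\in B_{X^*},\ y^*\in B_{Y^*}\}.
\]
For $u=\sum_i x_i\otimes y_i$ we write $u(y^*)=\sum_i y^*(y_i)x_i\in X$. For
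$\varphi\in(X\iten Y)^*$ and $y\in Y$ we define $\varphi_y\in X^*$ by
$\varphi_y(x)=\varphi(x\otimes y)$.

The next lemma is Grothendieck's ideal property of integral operators (see
\cite[Chapter 3]{ryan}). We include a direct proof.

\begin{lemma}\label{lem:ideal}
Let $Z=X\iten Y$. Each contraction $T$ on $X^*$ induces a contraction
$\widetilde T$ on $Z^*$ by
\[
(\widetilde T\varphi)(x\otimes y)=(T\varphi_y)(x),
\]
and $\widetilde T(x^*\otimes y^*)=Tx^*\otimes y^*$. If contractions $T_s$ on
$X^*$ tend pointwise to the identity, then $\widetilde T_s\varphi\to\varphi$
weak$^*$ for every $\varphi\in Z^*$.
\end{lemma}

\begin{proof}
The formula defines a linear functional $\widetilde T\varphi$ on $X\otimes Y$,
which depends linearly on $\varphi$. To bound it, fix $\lambda>1$ and a
finite-dimensional subspace $F\subseteq Y$. Choose
$y_1^*,\ldots,y_m^*\in B_{Y^*}$ with $\|y\|\leq\lambda\max_j|y_j^*(y)|$ for
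$y\in F$. Then
\[
|\varphi(u)|\leq\|\varphi\|\,\|u\|\leq\lambda\|\varphi\|\max_j\|u(y_j^*)\|
\qquad(u\in X\otimes F).
\]
The Hahn--Banach theorem in $\ell_\infty^m(X)$ gives $x_1^*,\ldots,x_m^*\in X^*$
such that $\sum_j\|x_j^*\|\leq\lambda\|\varphi\|$ and
$\varphi=\sum_jx_j^*\otimes y_j^*$ on $X\otimes F$. Hence
$\widetilde T\varphi=\sum_jTx_j^*\otimes y_j^*$ on $X\otimes F$, and there its
norm is at most $\lambda\|\varphi\|$. As $F$ and $\lambda$ are arbitrary,
$\|\widetilde T\varphi\|\leq\|\varphi\|$. The remaining assertions are clear on
elementary tensors, and extend to $Z$ by this bound.
\end{proof}

\subsection{Weak operator Daugavet property and exchange}

A Banach space $Z$ has the \emph{Daugavet property} when $\|I+R\|=1+\|R\|$ for
all rank-one operators $R$ on $Z$. It has the \emph{diametral diameter two
property} (DD2P) \cite{blr} when $\sup_{w\in W}\|z-w\|=2$ for every relatively
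weakly open $W\subseteq B_Z$ and every $z\in W\cap S_Z$.

A Banach space $E$ has the \emph{WODP} \cite[Definition 5.2]{mr} when the
following holds for every slice $S$ of $B_E$ and every $e\in B_E$: for each
finite $D\subseteq S_E$ and each $\varepsilon>0$ there are $e'\in S$ and an
operator $T$ on $E$ with
\[
\|T\|\leq1+\varepsilon,\qquad \|Td-d\|<\varepsilon\quad(d\in D),\qquad
\|Te'-e\|<\varepsilon.
\]
Divide $T$ by $1+\varepsilon$ and use the pairs $s=(D,\varepsilon)$ as indices.
This gives, for each $S$ and $e$, a net $(e_s)$ in $S$ and a net $(T_s)$ of
contractions on $E$ such that
\begin{equation}\label{eq:nets}
T_s\to I\ \text{pointwise}\qquad\text{and}\qquad \|T_se_s-e\|\to0.
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $(E,G,N)$ be either $(X,Y,X\pten Y)$ or $(X^*,Y^*,(X\iten Y)^*)$, and
suppose that $E$ has the WODP. Let $A\in N$, $e\in B_E$ and $g\in G$ satisfy
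$\|A+e\otimes g\|>c$. Then every slice of $B_E$ contains a vector $e'$ with
$\|A+e'\otimes g\|>c$.
\end{lemma}

\begin{proof}
Take nets as in \eqref{eq:nets} for the given slice. Let $\widetilde T_s$ be
$T_s\otimes I$ in the first case, and the contraction of Lemma~\ref{lem:ideal}
in the second. Then
\[
\widetilde T_s(A+e_s\otimes g)=\widetilde T_sA+T_se_s\otimes g
\longrightarrow A+e\otimes g,
\]
in norm in the first case and weak$^*$ in the second. By lower semicontinuity
of the norm, $c<\|\widetilde T_s(A+e_s\otimes g)\|\leq\|A+e_s\otimes g\|$ for
large $s$.
\end{proof}

\begin{remark}
Estimating a projective norm from below through such an operator is the method
of \cite{rtv,mr,lp}. A different operator-free consequence of the WODP is
derived by a similar estimate in \cite[Lemma 2.2]{hamad1}.
\end{remark}

\section{Injective tensor product}\label{sec:inj}

We begin with the result that involves only one factor. In this section
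$Z=X\iten Y$.

\begin{theorem}\label{thm:injDD2P}
Let $X$ and $Y$ be Banach spaces. When $X^*$ has the WODP, the space $X\iten Y$
has the DD2P.
\end{theorem}

\begin{proof}
Let $W\subseteq B_Z$ be relatively weakly open, say $W=V\cap B_Z$ with $V$
weak$^*$ open in $Z^{**}$. Let $z\in W\cap S_Z$ and $\varepsilon>0$. Choose
$x_0^*\in B_{X^*}$ and $y^*\in B_{Y^*}$ with
$(x_0^*\otimes y^*)(z)>1-\varepsilon$. Take nets $(x_s^*)$ and $(T_s)$ as in
\eqref{eq:nets} for the vector $-x_0^*$ and the slice
\[
\{x^*\in B_{X^*}:(x^*\otimes y^*)(z)>1-\varepsilon\}.
\]
Define $z_s\in B_{Z^{**}}$ by $z_s(\varphi)=(\widetilde T_s\varphi)(z)$. By
Lemma~\ref{lem:ideal}, $z_s\to z$ weak$^*$ and
\[
z_s(x_s^*\otimes y^*)=(T_sx_s^*\otimes y^*)(z)\longrightarrow
-(x_0^*\otimes y^*)(z)<-1+\varepsilon.
\]
Fix $s$ such that $z_s\in V$ and $z_s(x_s^*\otimes y^*)<-1+\varepsilon$. Both
conditions are weak$^*$ open, so by Goldstine's theorem some $w\in B_Z$
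satisfies them too. Thus $w\in W$ and
$\|z-w\|\geq(x_s^*\otimes y^*)(z-w)>2-2\varepsilon$.
\end{proof}

When both duals have the WODP, Lemma~\ref{lem:exchange} applies to either
variable, since $X\iten Y$ and $Y\iten X$ are canonically isometric.

\begin{theorem}\label{thm:injDP}
Let $X$ and $Y$ be Banach spaces whose duals have the WODP. Then the Daugavet
property holds in $X\iten Y$.
\end{theorem}

\begin{proof}
Write a rank-one operator on $Z$ as $R=\varphi(\cdot)z$ with $z\in S_Z$ and
$\varphi\in Z^*$, so that $\|R\|=\|\varphi\|$. Let $\varepsilon>0$. Choose
$v\in S_Z$ with $\varphi(v)>\|\varphi\|-\varepsilon$, and then
$x_0^*,x_1^*\in B_{X^*}$ and $y_0^*,y_1^*\in B_{Y^*}$ with
$(x_0^*\otimes y_0^*)(v)>1-\varepsilon$ and
$(x_1^*\otimes y_1^*)(z)>1-\varepsilon$. Evaluation at $v$ gives
\[
\|\varphi+x_0^*\otimes y_0^*\|>1+\|\varphi\|-2\varepsilon.
\]
By Lemma~\ref{lem:exchange} this inequality survives two exchanges. First
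replace $x_0^*$ by a vector $x^*$ of the slice
$\{a^*\in B_{X^*}:(a^*\otimes y_1^*)(z)>1-\varepsilon\}$, which contains
$x_1^*$. Then replace $y_0^*$ by a vector $y^*$ of the slice
$\{b^*\in B_{Y^*}:(x^*\otimes b^*)(z)>1-\varepsilon\}$, which contains $y_1^*$.
The functional $f=x^*\otimes y^*\in B_{Z^*}$ satisfies
$1-\varepsilon<f(z)\leq1$, so
\[
\|I+R\|\geq\|f+R^*f\|=\|f+f(z)\varphi\|
\geq\|f+\varphi\|-\varepsilon\|\varphi\|
>1+\|\varphi\|-2\varepsilon-\varepsilon\|\varphi\|.
\]
Letting $\varepsilon\to0$ gives $\|I+R\|\geq1+\|R\|$. The reverse inequality is
trivial.
\end{proof}

\begin{remark}
The slices used in both proofs, and the target $-x_0^*$ in the first, are those
of \cite{rz}. They are weak$^*$ slices, so the WODP is needed only for these,
as \cite[Remark 3.7]{rz} notes for Theorem~\ref{thm:injDP}. The step from
Lemma~\ref{lem:ideal} to $w$ by Goldstine's theorem is in the spirit of Dean's
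approach to local reflexivity \cite{dean}. In Theorem~\ref{thm:injDP} even this
step is absent, since no new element of $Z$ has to be constructed.
\end{remark}

\section{Projective tensor product}\label{sec:proj}

The difficulty here is that Lemma~\ref{lem:exchange} speaks of slices of $B_X$,
while the DD2P concerns weakly open subsets of $B_{X\pten Y}$. We overcome it
by using a long average. If each new error term is almost non-positively
correlated with the sum of the previous ones, then $n$ errors add up to
$O(\sqrt n)$. That requirement is a single linear inequality, so it defines a
slice.

\begin{theorem}\label{thm:proj}
Let $X$ and $Y$ be Banach spaces. When $X$ has the WODP, the space $X\pten Y$
has the DD2P.
\end{theorem}

\begin{proof}
Put $Z=X\pten Y$. Let $W\subseteq B_Z$ be relatively weakly open,
$z\in W\cap S_Z$ and $\varepsilon>0$. Rational convex combinations of
elementary tensors are dense in $B_Z$, so we can choose
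\[
u=\frac1n\sum_{i=1}^nx_i\otimes y_i\in W\qquad(x_i\in B_X,\ y_i\in B_Y)
\]
with $\|z+u\|>2-\varepsilon$. As $W$ is relatively weakly open, there are
$\delta>0$ and a contraction $Q$ from $Z$ into a Euclidean space $\ell_2^p$
such that
\[
\{w\in B_Z:\|Q(w-u)\|<\delta\}\subseteq W.
\]
Repeating all the terms of $u$ the same number of times, we may assume that
$6/n<\delta^2$.

We choose $a_1,\ldots,a_n\in B_X$ successively so that, for $0\leq k\leq n$,
the vectors
\[
w_k=\frac1n\Bigl(\sum_{i\leq k}a_i\otimes y_i-\sum_{i>k}x_i\otimes y_i\Bigr),
\qquad h_k=\sum_{i\leq k}Q\bigl((a_i-x_i)\otimes y_i\bigr)
\]
satisfy
\begin{equation}\label{eq:induction}
\|z-w_k\|>2-\varepsilon\qquad\text{and}\qquad\|h_k\|^2\leq6k.
\end{equation}
For $k=0$ this holds because $w_0=-u$ and $h_0=0$. Assume it for $k-1$. The set
\[
S=\bigl\{a\in B_X:
\bigl\langle h_{k-1},Q\bigl((a-x_k)\otimes y_k\bigr)\bigr\rangle<1\bigr\}
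\]
contains $x_k$, so it is a slice. The $k$-th term of $z-w_{k-1}$ is
$(-x_k)\otimes(-y_k/n)$. By Lemma~\ref{lem:exchange} we can replace $-x_k$ in
this term by some $a_k\in S$ and keep the norm above $2-\varepsilon$. The
resulting vector is $z-w_k$. Moreover,
$d=Q((a_k-x_k)\otimes y_k)$ has norm at most $2$, so
\[
\|h_k\|^2=\|h_{k-1}\|^2+2\langle h_{k-1},d\rangle+\|d\|^2
\leq6(k-1)+2+4=6k.
\]
This proves \eqref{eq:induction}.

Finally, $w_n\in B_Z$ and $\|Q(w_n-u)\|^2=\|h_n\|^2/n^2\leq6/n<\delta^2$.
Hence $w_n\in W$, and $\|z-w_n\|>2-\varepsilon$.
\end{proof}

\begin{remark}
Sending new first factors to the vectors $-x_i$ is the strategy of
\cite[Theorem 4.3]{rz}, where one operator does it for all $i$ simultaneously.
Treating a convex combination one term at a time goes back to Shvydkoy
\cite[Lemma 3]{shv}. The estimate for $h_k$ is the classical one from
Novikoff's perceptron theorem \cite{nov} and from greedy approximation in
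Hilbert space \cite{jones}. Here it takes the place of the usual passage from
slices to weakly open sets, Bourgain's lemma on convex combinations of slices.
\end{remark}

\end{document}
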